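\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RMT}{P_{\rm RMT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Level Dynamics and the Lifetime of Universal Spectral Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Level dynamics explains random-matrix fluctuations as an average over a
control parameter interval of the order of the collision time
$\tau_{\rm coll}\propto N^{-\nu}$ of $N$ levels. We remove the average and
determine how large a family of Floquet operators may be if every one of its
members is to be universal. The unperturbed operator is one fixed, typical
member of the circular orthogonal or unitary ensemble. We prove that the
instantaneous spacing distribution stays universal over exponentially many
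collision times. For generic perturbations a fluctuation with exponentially
small random-matrix probability $p$ first appears after a time $1/p$, to
exponential accuracy. Poissonian, intermediate and all other spacing statistics
are eventually approached, and all can be produced by kicks of strength
$O(N^{-1/2})$. For kick potentials in $f$ freedoms the collision exponent
becomes an exact critical smoothness. Universality holds for all potentials of
smoothness $s$ simultaneously if $s\ge f\nu=1+f/2$, and fails for a
Baire-generic potential if $s<f\nu$.
\end{abstract}
\maketitle

Periodically driven quantum systems with chaotic classical motion usually have
the level spacings of Dyson's circular ensembles \cite{BGS,Haake,Mehta}. An
observed spectrum, however, belongs to one system at one setting of its
controls. One would therefore like to know which averages can be dispensed
with, and whether some settings escape universality.

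Pechukas \cite{Pechukas} and Yukawa \cite{Yukawa} regarded the levels as
particles of a gas and a control parameter $\tau$ as time. Equilibrium
ensembles of that gas lead to random-matrix statistics \cite{Yukawa,Dietz}.
Braun, Gnutzmann, Haake, Ku\'s and \.Zyczkowski \cite{Braun}, developing an
idea of Zirnbauer \cite{Zirnbauer}, asked how long a time average must be to
reproduce the ensemble average. They estimated the collision time as
$\tau_{\rm coll}\propto N^{-\nu}$ and argued that a window of that order
suffices when the gas starts near equilibrium. Their reasoning does not
determine the spacing distribution at an individual value of $\tau$.

Several related facts are known rigorously. The spacing distribution of one
Haar unitary matrix is self-averaging \cite{KatzSarnak,Soshnikov}, and averaged
local statistics of logarithmic gases obey a large deviation principle with
speed $N$ \cite{LebleSerfaty}. Closest to our subject is the work of Cipolloni,
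Erd\H{o}s and Schr\"oder \cite{CES}. For a fixed Wigner matrix $H$, outside a
set of probability $N^{-c}$, they prove universality of the spacings sampled
from its spectrum, and of a single gap of $H+xA$ with $x$ averaged over a
window $N^{-a}$, $a>0$ small. More recently, random diagonal perturbations have
been shown to produce universal statistics in the Anderson model at weak
disorder \cite{YangYin}. These results concern an average over a family or a
typical member of it.

We here consider all members at once, and locate the point at which
universality is lost. Its persistence rests on concentration of measure. The
main work lies in the converse statements, which make the thresholds sharp and
for which we know of no earlier counterpart. They may be read as approximate
solutions of a multiplicative inverse eigenvalue problem \cite{Friedland} in
which the diagonal factor must be unitary and belong to a prescribed small set.

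As in Ref.~\cite{Braun} we take Floquet operators $F(\tau)=U\e^{-\ii\tau H_1}$.
We work in the eigenbasis of $H_1$, whose eigenvalues form the vector
$\omega\in\mathbb R^N$. Initial equilibrium is given the following meaning:
$U$ is drawn once from the circular orthogonal ($\beta=1$) or unitary
($\beta=2$) ensemble and then kept fixed. The probabilities in the theorems
refer to that single draw. The gas moves on the $N$-torus of operators
\begin{equation}
 F_\theta=D_{\theta/2}\,U\,D_{\theta/2},\qquad
 D_\theta={\rm diag}(\e^{-\ii\theta_1},\dots,\e^{-\ii\theta_N}),
\end{equation}
and $F(\tau)$ has the spectrum of $F_{\tau\omega}$. Each $F_\theta$ has the
same law as $U$. Write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the
sum of moduli. The level velocities have a standard deviation of order
$|\omega-\bar\omega|/N$, with $\bar\omega$ the mean of the $\omega_j$, so that
\begin{equation}
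 \tau_{\rm coll}\asymp 1/|\omega-\bar\omega| .
 \label{coll}
\end{equation}
Apart from a common drift, the distance $|\theta-\theta'|$ thus counts
collision times.

Order the quasienergies $\varphi_m$ increasingly, with
$\varphi_{m+N}=\varphi_m+2\pi$. The unfolded spacings
$S_m=N(\varphi_{m+1}-\varphi_m)/2\pi$ form a cyclic sequence $S$ in the simplex
$\Sigma=\{S_m\ge0,\ \sum_mS_m=N\}$. Fix $k\ge1$. The instantaneous joint
distribution of $k$ successive spacings is
\begin{equation}
 P_S=\frac1N\sum_{m=1}^N\delta_{(S_{m+1},\dots,S_{m+k})}.
\end{equation}
We call it $P_\theta$ for $F_\theta$ and $P(\tau)$ for $F(\tau)$. Its ensemble
mean $\RMT$ is the random-matrix prediction. Put $\hat x=x/(1+x)$, and let $d$
be the transport distance between distributions on the compact set
$[0,\infty]^k$ for the cost $k^{-1}\sum_i|\hat x_i-\hat y_i|$. It metrizes weak
convergence and obeys
\begin{equation}
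 d(P_S,P_{S'})\le\frac1N\sum_m
 \min\Big\{1,\ |S_m-S'_m|,\ \frac{|S_m-S'_m|}{S_m+S'_m}\Big\}.
 \label{metric}
\end{equation}
Let ${\cal A}$ be the closure of the set of all $P_S$, for all $N$ and all
$S\in\Sigma$. This compact set comprises every statistics that spectra can have
at all. It contains the Poissonian, semi-Poissonian and equidistant ones, and
those of the other symmetry classes.

We need two measures for the size of a compact family
$\Theta\subset\mathbb R^N$ of kicks. Let ${\cal N}(u)$ be the least number of
Euclidean balls of radius $u$, centered in $\Theta$, that cover $\Theta$, and
set
\begin{equation}
 {\cal E}(\Theta)=\int_0^1\sqrt{N^{-1}\ln{\cal N}(u)}\;du .
\end{equation}
Following Ref.~\cite{AGL}, call $\vartheta\in\mathbb R^N$ $\sigma$-spread if no
arc of length $2\sigma$ contains more than half of the $\e^{-\ii\vartheta_j}$.
For a probability measure ${\sf m}$ on $\Theta$, let $\delta_{\sf m}(\sigma)$ be
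the probability that the difference of two independent samples is not
$\sigma$-spread. Below, $C$ and $c$ are positive constants independent of $N$,
and $N$ is large.

\begin{theorem}\label{family}
For every $\eps>0$ there are $\eta,R,K,c>0$ such that, for any compact
$\Theta$ chosen independently of $U$, the following holds with probability at
least $1-\e^{-cN}$.

(a) If ${\cal E}(\Theta)\le\eta$, then $d(P_\theta,\RMT)\le\eps$ for all
$\theta\in\Theta$.

(b) If $\delta_{\sf m}(R/\sqrt N)\le\e^{-KN}$ for some ${\sf m}$ on $\Theta$,
then for every $Q\in{\cal A}$ there is a $\theta\in\Theta$ with
$d(P_\theta,Q)\le\eps$.
\end{theorem}

The condition in (b) is easy to check. If the $\vartheta_j$ are independent,
with densities at most $\varrho\le1/(2\sigma)$ modulo $2\pi$, then
\begin{equation}
 \Pr(\vartheta\text{ is not $\sigma$-spread})
 \le N2^N(2\sigma\varrho)^{N/2-1},
 \label{spread}
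\end{equation}
since the offending arc may be taken to start at one of the points. Consider
the cube $|\theta_j|\le a$. By (\ref{spread}) it falls under (b) when
$a\sqrt N$ is large. On the other hand,
${\cal N}(u)\le(3a\sqrt N/u)^N$ for $u\le a\sqrt N$ and ${\cal N}(u)=1$ beyond,
so that it falls under (a) when $a\sqrt N$ is small. The collision scale
$a\asymp N^{-1/2}$ is therefore the threshold at which kicks become able to
produce arbitrary statistics.

Along a single trajectory we can also determine the constant in the exponent.
Call $\omega=\omega^{(N)}$ non-recurrent if for every $K$ there is a fixed
$\sigma\in(0,1]$ such that the times $\tau\in[0,\e^{KN}]$ with $\tau\omega$ not
$\sigma$-spread have total length at most $\e^{o(N)}$. This property is
generic. Indeed, add to any given $\omega_j$ independent numbers uniform in
$[0,N^{-C}]$. For $\tau\ge2\pi N^C$ the bound (\ref{spread}) applies with
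$\varrho=1/\pi$ and is below $\e^{-(K+1)N}$ for small $\sigma$. Markov's
inequality and the Borel--Cantelli lemma then give non-recurrence almost
surely.

For a Borel set $A$ of distributions, which may depend on $N$, let $A^\eps$ be
its closed $\eps$-neighborhood. Let $p(A)$ be the probability of $P_S\in A$ in
the circular ensemble, and $p_T(A)$ the fraction of times $\tau\in[0,T]$ with
$P(\tau)\in A$.

\begin{theorem}\label{time}
Let $\|H_1\|\le N^C$, fix $\eps\in(0,1)$ and $K>0$, and let
$1\le T\le\e^{KN}$. The following holds with probability at least
$1-\e^{-cN}$.

(a) If $T\le\e^{-\eps N}/p(A^\eps)$, then $P(\tau)\notin A$ for all
$\tau\in[0,T]$.

(b) If $\omega$ is non-recurrent and $T\ge\e^{\eps N}/p(A)$, then
\begin{equation}
 p_T(A^\eps)\ge\e^{-\eps N}p(A),\qquad p_T(A)\le\e^{\eps N}p(A).
 \label{erg}
\end{equation}
\end{theorem}

A fixed deviation from $\RMT$ has exponentially small probability, by
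Lemma~\ref{conc} below. Hence no parametric average is needed for universality,
which holds at every instant of an exponentially long interval. Rare
fluctuations do need a window, and Theorem~\ref{time} identifies its minimal
length as $1/p$, up to the arbitrarily small tolerance $\eps$.

Finally, let the kick derive from a potential $V$ on the torus
$\mathbb R^f/\mathbb Z^f$. Then $N=M^f$, $\hbar=1/(2\pi M)$ and
$\theta_j(V)=V(q_j)/\hbar$, with $q_j$ running over the grid of mesh $1/M$. For
$H_1=V/\hbar$ with continuous non-constant $V$, Eq.~(\ref{coll}) gives
\begin{equation}
 \tau_{\rm coll}\asymp N^{-\nu},\qquad \nu=\frac12+\frac1f .
\end{equation}
At $f=1$ this is the value $3/2$ found for the kicked top in
Ref.~\cite{Braun}. Let $c^s$ be the closure of the smooth potentials in the
H\"older norm of $C^s$, and draw one $U$ for each $M$.

\begin{theorem}\label{smooth}
Let $s\ge0$. Almost surely the following holds as $M\to\infty$.

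(a) If $s\ge f\nu$, then $d(P_{\theta(V)},\RMT)\to0$ for every $V\in c^s$. For
$s>f\nu$ the convergence is uniform on bounded subsets of $C^s$.

(b) If $s<f\nu$, then for a dense $G_\delta$ set of $V\in c^s$ every
$Q\in{\cal A}$ is a limit point of $P_{\theta(V)}$.
\end{theorem}

We begin the proofs with the equilibrium state. Let
$\Delta=\prod_{m<m'}(\e^{\ii\varphi_{m'}}-\e^{\ii\varphi_m})$ and
$W=|\Delta|/N^{N/2}$. Hadamard's inequality gives $W\le1$. If the first label
is assigned to a uniformly chosen level, the spacings have the law
\begin{equation}
 d\mu=z_N^{-1}W^\beta dS,\qquad
 z_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^NN^{\beta N/2}}
 \in[\e^{-N},1],
 \label{mu}
\end{equation}
where $dS$ is the uniform probability on $\Sigma$ \cite{Mehta}. In particular,
the set $\Omega_b=\{W\ge\e^{-bN}\}$ satisfies
\begin{equation}
 \mu(\Omega_b)\ge1-\e^{(1-b)N}.
 \label{omega}
\end{equation}
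Both $\ln\sin x$ and $\ln(x^{-1}\sin x)$ are concave on $(0,\pi)$. Using the
latter for neighboring levels and the former for all other pairs, we see that
$\ln W-\sum_m\ln S_m$ is concave on $\Sigma$. So is $\ln W$.

\begin{lemma}\label{conc}
For every $\eps>0$ there is a $c>0$ with
$\mu\{d(P_S,\RMT)>\eps\}\le\e^{-cN}$.
\end{lemma}

{\it Proof.} We use Maurey's convexity argument \cite{Maurey}. With
$e_m=|S_m-S_m'|/(S_m+S_m')$, the concavity just noted gives
\[
 W\Big(\frac{S+S'}2\Big)\ge\sqrt{W(S)W(S')}\,\prod_m(1-e_m^2)^{-1/2}.
\]
Let $\Phi(S)$ be the integral of a function with Lipschitz constant one against
$P_S$. By (\ref{metric}), $\Phi(S')-\Phi(S)\ge x>0$ implies
$\sum_me_m^2\ge Nx^2$. The Pr\'ekopa--Leindler inequality therefore yields
$\mu\{\Phi\le a\}\,\mu\{\Phi\ge a+x\}\le\e^{-\beta Nx^2}$ for all $a$. Thus
$\Phi$ concentrates at its median, and hence at its mean. Up to an error
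$\eps/2$, the distance $d$ is a maximum over finitely many such test functions.
$\square$

\begin{lemma}\label{incr}
Let $\vartheta=\theta'-\theta$. Then always
$d(P_\theta,P_{\theta'})\le|\vartheta|_1$, and for $x\ge0$
\[
 \Pr\{d(P_\theta,P_{\theta'})>C|\vartheta|(1+x)\}\le\e^{-Nx^2}.
\]
\end{lemma}

{\it Proof.} Along $\theta+u\vartheta$, $0\le u\le1$, the level velocities are
$v_m=(O^\dagger{\rm diag}(\vartheta)O)_{mm}$, with $O$ the eigenvector matrix.
By (\ref{metric}),
$d(P_\theta,P_{\theta'})\le\int_0^1\sum_m|v_m-a|\,du$ for any constant $a$. The
choice $a=0$ gives the first claim.

For the second take $a=\bar\vartheta$. At each $u$ the matrix $O$ may be taken
Haar distributed on $SO(N)$ or $U(N)$. Each $v_m$ has mean $\bar\vartheta$ and
variance at most $2|\vartheta|^2/N^2$, so $Y=\sum_m|v_m-\bar\vartheta|$ has mean
at most $\sqrt2|\vartheta|$. The trace norm dominates the sum of the moduli of
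the diagonal elements. Hence $Y$ has Lipschitz constant at most $2|\vartheta|$
as a function of $O$, in the Hilbert--Schmidt norm. Concentration on these
groups \cite{Meckes} gives
$\E\,\e^{y(Y-\E Y)}\le\e^{Cy^2|\vartheta|^2/N}$. Jensen's inequality in $u$ and
the exponential Markov inequality finish the proof. $\square$

{\it Proof of Theorem~\ref{family}(a).} We use chaining \cite{Dudley}. Fix
$r\in(0,1)$ and take minimal nets of $\Theta$ at the radii $r_j=2^{-j}r$. The
coarsest has at most $\exp(N\eta^2/r^2)$ points. If $\eta/r$ is small,
Lemma~\ref{conc} puts all their distributions within $\eps/2$ of $\RMT$. Link
each point of net $j\ge1$ to a point of net $j-1$ at distance at most $2r_j$.
Apply Lemma~\ref{incr} to these links with
$x_j^2=j+N^{-1}\ln{\cal N}(r_j)$. Outside a probability
$\sum_{j\ge1}\e^{-Nj}$, the change of $P_\theta$ along any chain is at most
$\sum_jCr_j(1+x_j)\le C(r+\eta)$. Choose $r$ and then $\eta$ small, and use the
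continuity of $P_\theta$. $\square$

We now turn to the loss of universality. Suppose that for a sizable set of
matrices $U$ the family never meets a given statistics. We shall obtain from
that set a function of the spectrum which vanishes on the missed statistics and
is exponentially close to a polynomial of limited degree. Analyticity then
forces the function to be small for most spectra, which is a contradiction.
Fourier analysis has been used to find exceptional times in dynamical
percolation \cite{SchrammSteif}. Our last step follows the idea of
Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kovrijkine}.

The following facts are standard (Ref.~\cite{FK}, Chaps.~XI and XII, and
Ref.~\cite{Macdonald}). The square integrable functions of $U$ split into
inequivalent irreducible spaces ${\cal H}_\lambda$ under $U\mapsto ZUZ^T$
($\beta=1$) or $U\mapsto ZUZ'$ ($\beta=2$), with $Z,Z'$ unitary. The labels are
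integer vectors $\lambda_1\ge\dots\ge\lambda_N$. Up to a factor,
${\cal H}_\lambda$ contains one function of the spectrum alone, the spherical
function
\begin{equation}
 \phi_\lambda(U)=\int dO\,\prod_{j=1}^N
 \big[{\det}_j(OUO^{-1})\big]^{\lambda_j-\lambda_{j+1}},
 \qquad\lambda_{N+1}=0 .
 \label{sph}
\end{equation}
Here $\det_j$ is the leading principal minor of order $j$, and $O$ is Haar
distributed on $O(N)$ or $U(N)$, respectively. The $\phi_\lambda$ are
normalized zonal or Schur polynomials times powers of the determinant. They
obey $|\phi_\lambda|\le1$, and as trigonometric polynomials in $\varphi$ they
contain only frequency vectors $l$ with $|l|_1\le|\lambda|_1$. The product
formula for spherical functions gives
\begin{equation}
 \E\,\phi_\lambda(F_\theta)\overline{\phi_{\lambda'}(F_{\theta'})}
 =\delta_{\lambda\lambda'}\,\|\phi_\lambda\|^2\,
 \phi_\lambda(D_{\theta-\theta'}),
 \label{corr}
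\end{equation}
where $\|\cdot\|$ is the $L^2$ norm in the ensemble. Functions of the spacings
are unchanged by a rotation of the spectrum. They involve only labels with
$\sum_j\lambda_j=0$, to which we restrict ourselves.

Character bounds at spread elements were obtained for large representations in
Ref.~\cite{AGL}. We need a version that reaches down to the collision scale and
includes $\beta=1$.

\begin{lemma}\label{decay}
If $\vartheta$ is $\sigma$-spread, $\sigma\le1$, and $n=|\lambda|_1>0$, then
$|\phi_\lambda(D_\vartheta)|\le\big(CN/(n\sigma^2)\big)^{N/10}$.
\end{lemma}

{\it Proof.} The matrix $X=OD_\vartheta O^{-1}$ is unitary. If $X'$ is its
upper right block of size $j\times(N-j)$, then
$|\det_jX|^2=\det(1-X'X'^\dagger)\le\exp(-{\rm Tr}\,X'X'^\dagger)$. Hence
(\ref{sph}) gives
\[
 |\phi_\lambda(D_\vartheta)|\le
 \E\exp\Big(-\frac12\sum_{a<b}(\lambda_a-\lambda_b)|X_{ab}|^2\Big).
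\]
Put $N'=\lfloor N/2\rfloor$ and $\lambda_*=\lambda_{N'+1}$. Because
$\sum_j\lambda_j=0$, we have $\sum_j|\lambda_j-\lambda_*|\ge n/2$. So either
$\sum_{a\le N'}(\lambda_a-\lambda_*)$ or $\sum_{b>N'}(\lambda_*-\lambda_b)$ is
at least $n/4$. We treat the first case; in the second, columns replace rows.
Keep only the terms $a\le N'<b$ and use
$\lambda_a-\lambda_b\ge\lambda_a-\lambda_*$. The variables
$Y_a=\sum_{b>N'}|X_{ab}|^2$ are identically distributed, so Jensen's inequality
gives $|\phi_\lambda(D_\vartheta)|\le\E\,\e^{-nY_1/8}$.

Consider a uniform real or complex unit vector with $N$ or $N-1$ components. By
the beta distribution, a given set of at least $(N-1)/2$ components carries a
weight below $x\le1$ with probability at most $C^Nx^{N/5}$. We use this twice.

First, $1-|X_{11}|^2=\sum_j|O_{1j}|^2|\e^{-\ii\vartheta_j}-X_{11}|^2$. At least
half of the $\e^{-\ii\vartheta_j}$ are at distance at least
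$\sin\sigma\ge\sigma/2$ from $X_{11}$. A union over at most $2^N$ index sets
shows that $1-|X_{11}|^2\ge\sigma^2x/4$, outside a probability $C^Nx^{N/5}$.

Second, given the first row of $O$, the vector $(X_{1b})_{b\ge2}$ has squared
length $1-|X_{11}|^2$ and a law invariant under $O(N-1)$ or $U(N-1)$. For
$\beta=2$ its direction is uniform. For $\beta=1$ the longer of its real and
imaginary parts has a uniform direction. Thus $Y_1\ge(1-|X_{11}|^2)x/2$, outside
a probability $C^Nx^{N/5}$.

Together these give $\Pr(Y_1\le y)\le(Cy/\sigma^2)^{N/10}$ for all $y>0$. The
claim follows on inserting this in
$\E\,\e^{-nY_1/8}=\int_0^\infty\e^{-u}\Pr(Y_1\le8u/n)\,du$. $\square$

Let ${\cal B}$ be any event concerning $U$, and draw $\theta$ from ${\sf m}$
independently of $U$. Let $h(S)$ be the conditional probability of ${\cal B}$,
given that $F_\theta$ has the cyclic spacing sequence $S$. Then $0\le h\le1$,
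and for every square integrable function $\Phi$ of that sequence
\begin{equation}
 \int h\,\Phi\,d\mu=\E\Big[1_{\cal B}\int\Phi(F_\theta)\,d{\sf m}(\theta)\Big].
 \label{dual}
\end{equation}
In particular $\int h\,d\mu=\Pr({\cal B})$.

\begin{lemma}\label{low}
Let $g$ be the orthogonal projection of $h$ on the $\phi_\lambda$ with
$|\lambda|_1\le n$. Then $\|g\|\le1$, and for $0<\sigma\le1$
\[
 \|h-g\|^2\le\delta_{\sf m}(\sigma)+\big(CN/(n\sigma^2)\big)^{N/10}.
\]
\end{lemma}

{\it Proof.} Call the right-hand side $\zeta$. The function
$\Phi=\overline{h-g}$ contains only labels with $|\lambda|_1>n$. By
(\ref{corr}) and Lemma~\ref{decay},
$\E|\int\Phi(F_\theta)d{\sf m}|^2\le\zeta\|\Phi\|^2$. Now (\ref{dual}) and
Schwarz's inequality give
$\|\Phi\|^2=\int h\Phi\,d\mu\le\sqrt\zeta\,\|\Phi\|$. $\square$

Two further estimates will serve in both converse proofs. The first transports
smallness from an interval to a point. The second expresses spectral rigidity
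through the traces $t_j=\sum_m\e^{\ii j\varphi_m}$.

\begin{lemma}\label{prop}
Let $0<\kappa<1/4$ and $I_\kappa=[1-2\kappa,1-\kappa]$. There is a
$\gamma=\gamma(\kappa)\in(0,1)$ such that every entire function $\psi$ obeys
\[
 |\psi(0)|\le12\Big(\int_{I_\kappa}|\psi|\Big)^\gamma
 \Big(\max_{|z|\le2}|\psi|\Big)^{1-\gamma}.
\]
\end{lemma}

{\it Proof.} The primitive of $\psi$ that vanishes at $1-2\kappa$ is bounded by
$\int_{I_\kappa}|\psi|$ on $I_\kappa$, and by $3\max|\psi|$ in the disk
$|z|\le2$. Apply the two-constants theorem to it in the disk slit along
$I_\kappa$, with $\gamma$ the minimum over $|z|=1/4$ of the harmonic measure of
the slit. Cauchy's estimate on that circle gives the claim. $\square$

\begin{lemma}\label{rigid}
On $\Omega_b$ we have $\sum_{j=1}^N|t_j|^2/j\le C_bN$ and
$\sum_{j>N}|t_j|^2/j^2\le C_b$.
\end{lemma}

{\it Proof.} For $0<x<1$, the inequality
$|1-x\e^{\ii\alpha}|\ge\sqrt x\,|1-\e^{\ii\alpha}|$ gives
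\[
 \sum_{j\ge1}\frac{x^j|t_j|^2}{j}
 =-\sum_{m,m'}\ln|1-x\e^{\ii(\varphi_m-\varphi_{m'})}|
 \le-N\ln[N(1-x)]-\frac{N^2}2\ln x-2\ln W .
\]
With $x=\exp(-2^{-i}/N)$ we get $\sum_{j\le2^iN}|t_j|^2/j\le C_b(i+1)N$ for
$i\ge0$. The case $i=0$ is the first claim. Summing over dyadic ranges of $j$
gives the second. $\square$

{\it Proof of Theorem~\ref{family}(b).} Let $\eps<1$. The set ${\cal A}$ has a
finite $\eps/2$-net of distributions $P_{S^0}$, each given by a periodic
sequence $S^0$ of mean one. It suffices to treat one of them. Let $A$ be the
closed ball of radius $\eps/2$ about $P_{S^0}$, and ${\cal B}$ the event that no
$\theta\in\Theta$ has $P_\theta\in A$. By (\ref{dual}), $h=0$ almost everywhere
on $\{P_S\in A\}$. Use Lemma~\ref{low} with $n=N^2$ and $\sigma=R/\sqrt N$. If
$R$ is large in terms of $K$, then
\begin{equation}
 \int_{P_S\in A}|g|^2d\mu\le\|h-g\|^2\le2\e^{-KN}.
 \label{small}
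\end{equation}

We first show that every $S\in\Omega_2$ can be brought to $A$ by moving each
level a bounded number of mean spacings. Put $\kappa=\eps/20$, and let $L$ be a
large multiple of the period of $S^0$. Cut $S_1,\dots,S_N$ into blocks of $L$
spacings and a remainder of fewer than $L$. Call a block regular if its total
length lies in $[(1-\kappa)L,(1+\kappa)L]$.

On the unfolded circle of length $N$, let $N_a(x)$ be the number of levels in
$(x,x+a]$. Parseval's identity, $\sin^2y\le|y|$ and Lemma~\ref{rigid} give
\[
 \int_0^N(N_a(x)-a)^2dx=\frac{2N}{\pi^2}\sum_{j\ge1}
 \frac{|t_j|^2}{j^2}\sin^2\frac{\pi ja}N\le CN(a+1).
\]
For $a=(1+\kappa/2)L$, each overlong block supplies an interval of $x$, of
length $\kappa L/2$, on which $N_a\le L$. These intervals are disjoint. For
$a=(1-\kappa/2)L$, each block that is too short supplies an interval of the
same length on which $(x,x+a]$ contains the block. Where $i$ such intervals
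overlap, $N_a-a\ge i\kappa L/2$. Every irregular block thus contributes at least
$(\kappa L/2)^3$ to one of the two integrals. The irregular blocks therefore
contain at most a fraction $C/(\kappa^3L)$ of the indices.

Define $S^*$ by replacing each regular block with $S^0_1,\dots,S^0_L$, rescaled
to the length of that block, and leaving all other spacings unchanged. Put
$S_z=(1-z)S+zS^*$. For $S\in\Omega_2$ and $z\in I_\kappa$, Eq.~(\ref{metric})
gives
\[
 d(P_{S_z},P_{S^0})\le5\kappa+C/(\kappa^3L)+o(1)\le\eps/2,
\]
once $L$ is fixed large enough. For such $z$ the map $S\mapsto S_z$ preserves
all block lengths and contracts each regular block by the factor $1-z$ towards
its template. It is thus injective, with Jacobian at least $\kappa^N$. We fix
$\varphi_1=0$, so that the block ends stay in place. Then, also for complex $z$,
no phase moves by more than $4\pi L|z|/N$.

Next consider $G=g\Delta/N^{N/2}$. It is an antisymmetric trigonometric
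polynomial with frequencies $|l|_1\le2N^2$. By (\ref{mu}) we have
$|G|^2dS\le|g|^2d\mu$, so its mean square over uniform phases is at most one.
Expand $G$ in the orthonormal Slater determinants
$\det(\e^{\ii l_a\varphi_b})/\sqrt{N!}$. At most
$2^N\binom{2N^2+N}{N}/N!\le C^N$ of them occur. By Hadamard's inequality each is
bounded by $\exp(N/2+|l|_1\max_b|{\rm Im}\,\varphi_b|)$. Consequently
\begin{equation}
 \max_{|z|\le2}|G(S_z)|\le\e^{CLN}.
 \label{growth}
\end{equation}
On the other hand, $d\mu\le\e^NdS$, the Jacobian bound and (\ref{small}) yield
\[
 \int_{\Omega_2}d\mu(S)\int_{I_\kappa}|G(S_z)|^2dz
 \le2\kappa^{-N}\e^{(1-K)N}.
\]
For all $S\in\Omega_2$ outside a set of measure $\e^{-N}$, the inner integral is
therefore at most $2\kappa^{-N}\e^{(2-K)N}$.

The numbers $\kappa$, $\gamma$ and $L$ do not depend on $K$. For large $K$,
Lemma~\ref{prop} and (\ref{growth}) thus give $|G(S)|\le\e^{-3N}$ at these $S$,
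that is, $|g(S)|\le\e^{-N}$. On the remaining set, of measure at most
$2\e^{-N}$, we use $h\le1$. We arrive at
\[
 \Pr({\cal B})=\int h\,d\mu\le3\e^{-N}+\|h-g\|\le4\e^{-N}.\qquad\square
\]

That argument wastes a factor $\e^{CN}$, which Theorem~\ref{time} does not
allow. To avoid the loss we need a sharper growth bound, and we must show that a
rare local statistics can be realized without long-wave distortions of the
spectrum.

\begin{lemma}\label{bern}
Let $g$ be a combination of the $\phi_\lambda$ with $|\lambda|_1\le BN$,
$B\ge1$, and let $\|g\|\le1$. Then the function
$g_r^*(\varphi)=\sup\{|g(\varphi+zy)|:\ y\in\mathbb R^N,\ |y|\le r,\
z\in\mathbb C,\ |z|\le2\}$ satisfies $\|g_r^*\|\le\e^{5rBN}$.
\end{lemma}

{\it Proof.} Let $Z\in U(N)$ act as $U\mapsto ZUZ^T$ or $U\mapsto ZU$. Up to
duality, ${\cal H}_\lambda$ has the highest weight $\Lambda=2\lambda$ or
$\Lambda=\lambda$. Let $\partial_a$ be the generators belonging to an
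orthonormal basis of the Hermitian matrices. The Casimir operator
$-\sum_a\partial_a^2$ has the eigenvalue
$\sum_j\Lambda_j(\Lambda_j+N+1-2j)\le6B^2N^2$. Since the $\partial_a$ preserve
${\cal H}_\lambda$, the function
$g_j=(\sum_{a_1,\dots,a_j}|\partial_{a_1}\cdots\partial_{a_j}g|^2)^{1/2}$ has
norm at most $(\sqrt6BN)^j$.

The shift of the phases by $zy$ is effected by $Z=\e^{-\ii zY}$, where $Y$ is
diagonal in the eigenbasis of $U$ with entries $y_m/2$ or $y_m$. By Schwarz's
inequality, the $j$th derivative of $g(\varphi+zy)$ at $z=0$ is at most
$r^jg_j(U)$ in modulus. Hence $g_r^*\le\sum_j(2r)^jg_j/j!$, and we take norms.
$\square$

\begin{lemma}\label{quiet}
Let $\rho(S)^2=\min_\alpha\sum_{m=1}^N(\varphi_m-\alpha-2\pi m/N)^2$, and fix
$r,\eps,K>0$. Then $\mu\{\rho>r\}\le\e^{-cN}$. Moreover, $p(A)\ge\e^{-KN}$
implies
\[
 \mu\{P_S\in A^{\eps/2},\ \rho\le r\}\ge p(A)/2 .
\]
\end{lemma}

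{\it Proof.} Subtract from the unfolded staircase its linear part and its mean,
and let $u_m$ be the value of the remainder at the middle of the $m$th jump.
Integrating between the jumps shows that the square integral of the remainder
is $\sum_m(u_m^2+1/12)$. Parseval's identity therefore gives
$\rho^2\le(2/N)\sum_{j\ge1}|t_j|^2/j^2$. By Lemma~\ref{rigid} there are then
constants $J$ and $\xi>0$ such that $\rho>r$ and $S\in\Omega_{K+2}$ imply
\begin{equation}
 {\rm Re}\,(\e^{\ii\alpha}t_j)\ge\xi\sqrt N\quad
 \text{for some }j\le J,\ \alpha\in\{0,\pi/2,\pi,3\pi/2\}.
 \label{mode}
\end{equation}

We relax that mode by a change of variables of the kind used by Johansson
\cite{Johansson}. Replace each $\varphi_m$ by $\varphi_m+w(\varphi_m)$, where
$w(x)=a\sin(jx+\alpha)/(j\sqrt N)$ and $0<a\le1$. The map is injective, has
Jacobian $\e^{O(\sqrt N)}$, and moves $P_S$ by at most $N^{-1/2}$. Each pair of
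levels changes $\ln W$ by
\[
 \tfrac12[w(\varphi_m)-w(\varphi_{m'})]\cot\tfrac12(\varphi_m-\varphi_{m'})
 +O(a^2/N),
\]
with an absolute constant in the error. The linear terms are summed by the
identity
\[
 \sum_{m<m'}(\e^{\ii j\varphi_m}-\e^{\ii j\varphi_{m'}})
 \cot\frac{\varphi_m-\varphi_{m'}}2
 =\ii\Big[(N-j)t_j+\sum_{i=1}^{j-1}t_it_{j-i}\Big].
\]
Lemma~\ref{rigid} gives $t_i=O(\sqrt N)$ for $i\le J$. Under (\ref{mode}),
$\ln W$ thus grows by at least $a\xi N/(2J)-Ca^2N-O(\sqrt N)$. For small fixed
$a$ this is a positive multiple of $N$. Summing over the $4J$ cases and using
(\ref{omega}), we obtain for any set $A'$ of distributions
\begin{equation}
 \mu\{P_S\in A',\ \rho>r\}\le\e^{-(K+1)N}
 +\e^{-cN}p\big(A'^{\,1/\sqrt N}\big).
 \label{gain}
\end{equation}

Taking for $A'$ all distributions proves the first claim. For the second put
$A_i=A^{i/\sqrt N}$. Since $\e^{-KN}\le p(A_i)\le1$, some $i\le2K/c+1$ has
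$p(A_{i+1})\le\e^{cN/2}p(A_i)$. For $A'=A_i$ the right-hand side of
(\ref{gain}) is then below $p(A_i)/2$, and $A\subset A_i\subset A^{\eps/2}$.
$\square$

{\it Proof of Theorem~\ref{time}.} For (a), take a grid in $[0,T]$ of mesh
$\eps/(1+|\omega|_1)$. It has at most $TN^C$ points. If $P(\tau)\in A$ at some
time, Lemma~\ref{incr} puts the distribution at a grid point into $A^\eps$. That
has probability at most $TN^Cp(A^\eps)\le N^C\e^{-\eps N}$.

The upper bound in (\ref{erg}) is Markov's inequality, since
$\E\,p_T(A)=p(A)$. Let ${\cal B}$ be the event that the lower bound fails, and
let ${\sf m}$ be the law of $\tau\omega$ with $\tau$ uniform in $[0,T]$.
Non-recurrence provides a fixed $\sigma$ with
$\delta_{\sf m}(\sigma)\le\e^{o(N)}/T$. Use Lemma~\ref{low} with $n=BN$, the
constant $B\ge1$ being so large that the second term there is below
$\e^{-KN}\le1/T$. Together with (\ref{dual}) this gives
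\begin{equation}
 \int_{P_S\in A^\eps}h\,d\mu\le\e^{-\eps N}p(A),\qquad
 \|h-g\|^2\le\e^{-\eps N+o(N)}p(A).
 \label{two}
\end{equation}
Put $\kappa=\eps/24$, $\gamma=\gamma(\kappa)$ and $r=\gamma\eps/(110B)$. Our
assumptions imply $p(A)\ge\e^{-KN}$. By Lemma~\ref{quiet}, the set
$E=\{P_S\in A^{\eps/2},\ \rho\le r\}$ has $\mu(E)\ge p(A)/2$.

Fix $S\in\Omega_2$. Draw $S'$ from $\mu$ conditioned on $E$, and now put
$S_z=(1-z)S+zS'$. For $z\in I_\kappa$ we have $d(P_{S_z},P_{S'})\le4\kappa$, so
that $P_{S_z}\in A^\eps$. The map $S'\mapsto S_z$ has Jacobian
$z^{N-1}\ge\e^{-4\kappa N}$. Concavity of $\ln W$ and $W\le1$ give
$W(S_z)\ge\e^{-4\kappa N}W(S')$. The law of $S_z$ therefore has a density at most
$2\e^{12\kappa N}/p(A)=2\e^{\eps N/2}/p(A)$ with respect to $\mu$. From
$|g|\le h+|h-g|$, Schwarz's inequality and (\ref{two}) we get
\[
 \E_{S'}|g(S_z)|\le2\e^{-\eps N/2}+\e^{-\eps N/4+o(N)}\le\e^{-\eps N/5}.
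\]
Every $S\in\Omega_2$ thus has a partner $S'\in E$ with
$\int_{I_\kappa}|g(S_z)|\,dz\le\e^{-\eps N/5}$.

Suppose also that $\rho(S)\le r$ and $g_{2r}^*(S)\le\e^{11rBN}$. By
(\ref{omega}) and Lemmas~\ref{bern} and \ref{quiet}, the three conditions on $S$
fail only on a set of measure $\e^{-cN}$. After a rotation, which leaves $g$
unchanged, the phase vectors of $S$ and $S'$ are at distance at most $2r$. Hence
$|g(S_z)|\le\e^{11rBN}$ for $|z|\le2$, and Lemma~\ref{prop} gives
\[
 |g(S)|\le12\,\e^{-\gamma\eps N/5+11rBN}=12\,\e^{-\gamma\eps N/10}.
\]
As before, $\Pr({\cal B})=\int h\,d\mu\le
\e^{-cN}+12\e^{-\gamma\eps N/10}+\|h-g\|$, which is exponentially small.
$\square$

It remains to count smooth potentials at the resolution of one collision time.

{\it Proof of Theorem~\ref{smooth}.} Put $s_c=f\nu$. The unit ball of $C^{s_c}$
can be covered by $\exp(Cx^{-f/s_c})$ balls of radius $x$ in the maximum norm
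\cite{KT}. Moreover,
$|\theta(V)-\theta(V')|\le2\pi N^\nu\max|V-V'|$. For the closure of the image
under $\theta$ of a $C^{s_c}$ ball of radius $b$ it follows that
\[
 \ln{\cal N}(u)\le C(bN^\nu/u)^{1/\nu}=CN(b/u)^{1/\nu},\qquad
 {\cal E}\le Cb^{1/(2\nu)}.
\]
The integral defining ${\cal E}$ converges because $2\nu>1$. Given $\eps$,
Theorem~\ref{family}(a) thus applies to every ball of some fixed radius
$b(\eps)$. Countably many such balls cover $c^{s_c}$. The Borel--Cantelli lemma,
for each ball and each $\eps=1/i$, proves convergence for all $V\in c^{s_c}$.
For $s>s_c$, a bounded set in $C^s$ is relatively compact in $c^{s_c}$ and is
covered by finitely many of the balls. This proves (a).

For (b), fix a smooth $V_0$ and a smooth bump $\chi$ with $\chi(0)=1$, supported
in $|q|<1/2$. Consider the potentials
\[
 V(q)=V_0(q)+\hbar\sum_jx_j\,\chi\big(M(q-q_j)\big),\qquad
 0\le x_j\le R'/\sqrt N .
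\]
They satisfy $\theta(V)=\theta(V_0)+x$ and
$\|V-V_0\|_{C^s}\le CR'M^{s-s_c}\to0$. Let ${\sf m}$ correspond to uniform $x$.
By (\ref{spread}), the hypothesis of Theorem~\ref{family}(b) holds if $R'$ is
large in terms of $\eps$. Apply the Borel--Cantelli lemma for each $V_0$ in a
countable dense set and each $\eps=1/i$. Almost surely, all the open sets
\[
 \{V\in c^s:\ d(P_{\theta(V)},Q)<2\eps\text{ for some }M\ge M_0\}
\]
are then dense. Intersect them over $\eps$, $M_0$ and a countable dense set of
$Q\in{\cal A}$, and use Baire's theorem. $\square$

To summarize, a level gas started in equilibrium has universal spacing
statistics at each instant, and keeps them for an exponentially long time. The
same invariant torus nevertheless carries every other statistics, and a generic
trajectory finds each of them after a time set by the inverse of its
random-matrix probability. The collision time is the resolution at which the
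members of a family must be counted, and this turns $f\nu$ into a critical
smoothness. Since the exceptional probabilities are exponentially small,
Theorems~\ref{family} and \ref{time} remain true, with probability tending to
one, for any law of $U$ whose relative entropy with respect to the circular
ensemble is $o(N)$.

Initial equilibrium is a hypothesis here, as it is in the window argument of
Ref.~\cite{Braun}. We have not derived it from classical chaos, and whether the
same thresholds hold when $U$ is the quantization of a given hyperbolic map
remains open. So do the symplectic class, and the optimal constant $K$ in
Theorem~\ref{family}(b) for kicks on the collision scale.

\end{document}
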